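\documentclass{amsart}
\usepackage{amssymb}
\title{Fields with an integer-valued Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Gal}{\mathrm{Gal}}
\begin{document}
\begin{abstract}
Kraj\'{\i}\v{c}ek and Scanlon asked which fields carry a strong
Euler characteristic. We study this problem for integer values. We
prove that such a field has an abelian absolute Galois group, and
that it is finite, real closed, or Henselian with a residue field
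of characteristic zero which is algebraically closed or
quasi-finite. All fields of the first three kinds do carry one.
For the fourth kind, we construct two elementarily equivalent
pseudofinite fields of which exactly one does.
\end{abstract}
\maketitle

\section{introduction}
A strong Euler characteristic, in the sense of \cite{K} and
\cite{KS}, assigns to each definable set an element of a ring, in
a way which is additive on disjoint unions and multiplicative in
fibrations. Kraj\'{\i}\v{c}ek and Scanlon \cite{KS} ask which
fields have one. In this paper the ring is $\Z$, and
\emph{Euler characteristic} means strong Euler characteristic with
values in $\Z$ (see section \ref{sect:euler}). The following cases
are known, see \cite{KS}, \cite{vdD} and \cite{CH}:
\begin{quote}
finite fields and real closed fields have one,\\
algebraically closed fields have one only in characteristic $0$,\\
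$\Q_p$ and $\F_p((t))$ have none.
\end{quote}
Johnson \cite{J} constructs a variant with values in $\widehat\Z$
on pseudofinite fields. The closest result about arbitrary fields
is due to Scanlon: a field with a strong Euler characteristic
taking nonnegative values in a partially ordered ring is
\emph{quasi-finite}, that is, perfect with absolute Galois group
$\widehat\Z$ (see \cite{AMSW}, section 6.3). Positivity already
fails for $\R$, and we do not assume it. Below, the trivial
valuation counts as Henselian. We prove:

\begin{theorem}\label{thm:main}
Let $K$ be a field, possibly with extra structure, which has an
Euler characteristic. Then the absolute Galois group of $K$ is
abelian, and one of the following holds:
\begin{itemize}
\item[(i)] $K$ is finite;
\item[(ii)] $K$ is real closed;
\item[(iii)] $K$ has a Henselian valuation whose residue field is
algebraically closed of characteristic $0$;
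\item[(iv)] $K$ has a Henselian valuation whose residue field is
quasi-finite of characteristic $0$.
\end{itemize}
If $K$ is infinite, then $K(\sqrt{-1})$ contains all roots of
unity.
\end{theorem}

\begin{theorem}\label{thm:converse}
Every pure field as in (i), (ii) or (iii) has an Euler
characteristic. The absolute Galois groups of fields with an Euler
characteristic are exactly $\Z/2\Z$ and the torsion-free abelian
profinite groups.
\end{theorem}

These theorems solve the integer-valued problem for all fields
which are not of type (iv). We do not decide which fields of type
(iv) have an Euler characteristic. The next theorem shows that
some do, and that no first order condition singles them out.

\begin{theorem}\label{thm:psf}
There is a pseudofinite field which has an Euler characteristic,
while some elementary extension of it has none.
\end{theorem}

The starting point is an idea of Cluckers \cite{C}. He counts
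$K^\times$ twice, once by the fibers of $x\mapsto x^n$ and once by
the cosets of the $n$-th powers, and compares the results for
different $n$. We apply the first count to the groups
$L^\times/K^\times$, for $L$ a finite extension of $K$. These are
projective spaces over $K$, which gives a second count even when
the $n$-th powers have infinite index. The comparison determines
how many radicals $L$ contains (proposition \ref{prop:abelian}).
On abelian varieties, the first count ties the torsion at
different primes together, and from this we obtain a valuation
(proposition \ref{prop:hensel}).

\subsection{Euler characteristics}\label{sect:euler}
Parameters are allowed in all definitions. An Euler characteristic
on $K$ is a map $\chi$ from the definable subsets of the $K^n$ to
$\Z$ such that
\begin{itemize}
\item[(E1)] $\chi(X)=1$ if $X$ is a point;
\item[(E2)] $\chi(X\cup Y)=\chi(X)+\chi(Y)$ if $X,Y\subset K^n$ are
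disjoint;
\item[(E3)] $\chi(X)=c\chi(Y)$ if $f:X\to Y$ is definable and
$\chi(f^{-1}(y))=c$ for all $y\in Y$.
\end{itemize}
Then $\chi$ is invariant under definable bijections and
multiplicative on products. A finite set $E\subset K^n$ is coded
by the coefficients of $\prod_{x\in E}(T+\sum_i x_iU_i)$. Hence,
if a finite group acts freely and definably on $X$, its order
divides $\chi(X)$. An extension $L/K$ of degree $d$ is definable
on $K^d$, so it inherits an Euler characteristic, with
$\chi(L)=\chi(K)^d$.

\subsection{Valued fields}
We write $G_F$ for the absolute Galois group of a field $F$, and
$\ell$ always denotes a prime. We use the following results.
\begin{itemize}
\item[(V1)] Every field has a Henselian valuation whose residue
field is separably closed or has no nontrivial Henselian
valuation. If $N/F$ is normal, and $N$ is not separably closed and
has a nontrivial Henselian valuation, then $F$ has one as well
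(\cite{EP}, section 4.4).
\item[(V2)] If a Sylow subgroup of $G_F$ is abelian and not
procyclic, then $F$ has a nontrivial Henselian valuation. This is
a case of a theorem of Koenigsmann (\cite{EP}, section 5.4).
\item[(V3)] Let $T\subset F^\times$ be a subgroup containing $-1$,
such that $1+x\in T\cup xT$ for all $x\in F^\times\setminus T$.
Then $F$ has a valuation ring $R$ with $[R^\times T:T]\leq2$
(\cite{AEJ}; see \cite{EP}, section 2.2).
\item[(V4)] Let $F$ have characteristic $0$ and contain all roots
of unity. Its canonical $\ell$-Henselian valuation is comparable
with every Henselian valuation, and has a residue field which has
no cyclic extension of degree $\ell$ or no nontrivial Henselian
valuation. Its valuation ring is definable in the language of
rings \cite{JK}.
\end{itemize}

\section{Calculations of torsion groups}
For an abelian group $G$, written multiplicatively, let $P_n(G)$
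be the group of $n$-th powers. If the number $r_n(G)$ of solutions
of $x^n=1$ is finite, the count of \cite{C} by fibers reads
\begin{equation}\label{eq:count}
\chi(G)=r_n(G)\,\chi(P_n(G)).
\end{equation}
We combine it with McKay's proof of Cauchy's theorem. Lagrange and
Cauchy theorems for Euler characteristics go back to Strzebonski
\cite{S}, in the o-minimal case.

\begin{lemma}\label{lem:torsion}
Let $K$ have an Euler characteristic $\chi$ and let $G$ be a
definable abelian group. If $\chi(G)\neq0$, the torsion subgroup
of $G$ has exactly $|\chi(G)|$ elements. If $\chi(G)=0$, the
$\ell$-primary torsion of $G$ is infinite for every $\ell$.
\end{lemma}
\begin{proof}
Suppose first that $G$ has no element of order $\ell$. The cyclic
shift on $\{g\in G^\ell\mid g_1\cdots g_\ell=1\}$ then has exactly
one fixed point. Hence $\chi(G)^{\ell-1}\equiv1\bmod\ell$, and
$\ell$ does not divide $\chi(G)$.

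Now let $\chi(G)\neq0$. The order of each finite subgroup divides
$\chi(G)$, so the torsion subgroup has finite order $n$. Then
$r_n(G)=n$ and $P_n(G)$ is torsion-free. Thus $\chi(P_n(G))=\pm1$,
and (\ref{eq:count}) gives $n=|\chi(G)|$.

Finally, if the $\ell$-primary torsion has finite order $n$, then
$P_n(G)$ has no element of order $\ell$, and (\ref{eq:count})
gives $\chi(G)\neq0$.
\end{proof}

\begin{proposition}\label{prop:abelian}
Let $K$ be an infinite field with an Euler characteristic $\chi$.
Then $K$ has characteristic $0$, $\chi(K)=\pm1$, the field
$K(\sqrt{-1})$ contains all roots of unity, and $G_K$ is abelian.
\end{proposition}
\begin{proof}
Put $q=\chi(K)$. The additive group of $K$ does not have both
$2$-torsion and $3$-torsion. By lemma \ref{lem:torsion}, $q\neq0$
and this group has $|q|$ torsion elements. As $K$ is infinite, the
characteristic is $0$ and $q=\pm1$. For $L/K$ of degree $d$ we
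identify $L^\times/K^\times$ with $\mathbb P^{d-1}(K)$, and find
\begin{equation}\label{eq:proj}
\chi(L^\times/K^\times)=1+q+\dots+q^{d-1}.
\end{equation}

Suppose that $q=1$. Then $\chi(K^\times)=0$, so $K$ contains all
roots of unity by lemma \ref{lem:torsion}. Let $L/K$ be finite
Galois with group $G$. By (\ref{eq:proj}), $L^\times/K^\times$ has
$|G|$ torsion elements. The map
$x\mapsto(\sigma\mapsto\sigma(x)/x)$ embeds these into
$\mathrm{Hom}(G,K^\times)$. So $G$ has at least $|G|$ linear
characters, and is abelian.

Suppose that $q=-1$. Then $\chi(K^\times)=-2$, so $\pm1$ are the
only roots of unity in $K$. The first case applies to every
extension of even degree. In particular, each of them contains
$i=\sqrt{-1}$, and $K(i)$ contains all roots of unity. Let $L/K$
be finite Galois with group $G$ and with $i\in L$. Then
$A=\Gal(L/K(i))$ is abelian of index $2$. Take
$\tau\in G\setminus A$ of $2$-power order. Its fixed field
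$L^\tau$ does not contain $i$, so it has odd degree. Hence
$\langle\tau\rangle$ is a Sylow subgroup, and it contains the
$2$-part of $A$.

If $G$ is not abelian, $\tau$ therefore acts as a nontrivial
involution on the odd part of $A$. Then there is a character
$\psi:A\to K(i)^\times$ of odd prime order $\ell$ with
$\psi(\tau^{-1}a\tau)=\psi(a)^{-1}$. Since $\tau$ inverts the
$\ell$-th roots of unity, it preserves the $K(i)$-line
\[
\{x\in L\mid a(x)=\psi(a)x\mbox{ for all }a\in A\}.
\]
As $\psi(\tau^2)=1$, it acts on this line as a semilinear
involution, and so fixes some $x\neq0$ in it. Then $x$ has order
$\ell$ in $(L^\tau)^\times/K^\times$. But this group has Euler
characteristic $1$ by (\ref{eq:proj}), in contradiction with lemma
\ref{lem:torsion}.
\end{proof}

\section{A criterion for Henselianity}
The following is a partial converse to the monodromy theorem. The
group ring elements in its proof are modelled on Ihara's universal
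Jacobi sums \cite{I}.

\begin{proposition}\label{prop:hensel}
Let $F$ be a field of characteristic $0$ containing all roots of
unity, and let $G_F\cong\Z_\ell$, with topological generator
$\sigma$. Suppose that $\sigma$ has a root of unity among its
eigenvalues on the $\ell$-adic Tate module of each nonzero abelian
variety over $F$. Then $F$ has a nontrivial Henselian valuation.
\end{proposition}
\begin{proof}
Identify $\varprojlim\mu_{\ell^j}$ with $\Z_\ell$. Let
$\kappa:F^\times\to\Z_\ell$ be the homomorphism given by
$\sigma(\sqrt[n]{x})/\sqrt[n]{x}$, for $n$ running over the powers
of $\ell$. Note that $\kappa(-1)=0$. Let
$\lambda\in F\setminus\{0,1\}$, and put $a=\kappa(\lambda)$ and
$b=\kappa(1-\lambda)$. We claim that
\begin{equation}\label{eq:flag}
a=0,\quad b=0\quad\mbox{or}\quad a=b.
\end{equation}
Granting this, (V3) applies to $T=\ker\kappa$. Since $F^\times/T$
is torsion-free, it gives a valuation $v$ whose units lie in $T$.
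Take $x\in F^\times$ which is not an $\ell$-th power. Then
$\kappa(x)$, and hence $v(x)$, is not divisible by $\ell$. The
finite extensions of $F$ are the fields $F(\sqrt[n]{x})$ with $n$
a power of $\ell$, and they are totally ramified. So $v$ is
nontrivial and Henselian.

Suppose that (\ref{eq:flag}) fails. Fix a power $n$ of $\ell$ such
that it fails modulo $n$, and read $\kappa$ modulo $n$ from now on.
Let $c=(c_1,\dots,c_r)$ consist of $r\leq3$ distinct elements of
$F$. For a subvariety $U$ of $\A^1\setminus c$, let $Y\to U$ be
the covering $y_j^n=s-c_j$, $j=1,\dots,r$, with group
$\Delta=(\Z/n\Z)^r$. The complex $R\Gamma_c(Y_{\bar F},\Z_\ell)$
is perfect over $\Z_\ell[\Delta]$ and is compatible with change of
coefficients (\cite{D}, Rapport, section 4). Let
$m(U,c)\in\Z_\ell[\Delta]$ be the trace of $\sigma$ on it. This is
additive in $U$, and omitting $c_j$ corresponds to the projection
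which omits the $j$-th factor of $\Delta$. For a rational point
$s$ we have
\[
m(\{s\},c)=[\kappa(s-c_1),\dots,\kappa(s-c_r)].
\]
From now on take $U=\A^1\setminus c$ and put $m(c)=-m(U,c)$. The
trivial character of $\Delta$ sends $m(c)$ to $r-1$. For any other
character $\eta$, the $\eta$-part of the cohomology of $Y$ is a
space $H_\eta\subset H^1_c(Y_{\bar F},\bar\Q_\ell)$ of dimension
$r-1$, and $\eta(m(c))$ is the trace of $\sigma$ on $H_\eta$.

We show that all eigenvalues of $\sigma$ on $H_\eta$ are roots of
unity. Let $\bar Y$ be the smooth completion of $Y$. The kernel of
$H^1_c(Y)\to H^1(\bar Y)$ comes from the points at infinity, and
$\sigma$ has finite order on it. The parts of $H^1(\bar Y)$
belonging to the $\Q$-conjugates of $\eta$ add up to the first
cohomology of an abelian subvariety of the Jacobian, defined over
$F$. Since $\eta$ has $\ell$-power order, these characters are
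conjugate over $\Q_\ell$. By the hypothesis, the $\eta$-part of
$H^1(\bar Y)$ is therefore zero or has a root of unity as an
eigenvalue. This settles the case $r\leq2$. In particular, all
eigenvalues on the cohomology of the curve $\Phi$ given by
$x^n+y^n=1$, $xy\neq0$, are roots of unity.

For $r=3$ it remains to treat $\det H_\eta$. By the K\"unneth
formula it occurs in $H^2_c(Z)$, where $Z$ is the quotient of
$Y\times Y$ by the antidiagonal action of $\Delta$ and the
exchange of the factors. The points of $Z$ are the pairs $(h,z)$,
with $h$ a monic quadratic polynomial and $z_j^n=h(c_j)\neq0$. By
Lagrange interpolation, $Z$ is isomorphic over a finite extension
of $F$ to
\[
z_1^n+z_2^n+z_3^n=1,\qquad z_1z_2z_3\neq0.
\]
The locus $z_3^n=1$ is a disjoint union of copies of $\Gm$. Its
complement is a quotient of $\Phi\times\Phi$ by $\mu_n$, via
$((x,y),(x',y'))\mapsto(xx',yx',y')$. So all eigenvalues on
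$H^2_c(Z)$ are roots of unity, as required.

These roots of unity have $\ell$-power order, since $G_F$ is
pro-$\ell$. By Fourier inversion, the coefficients of $m(c)$ lie in
$\Z_\ell\cap\Z[1/\ell,\mu_{\ell^\infty}]=\Z$. Moreover,
$|\eta(m(c))|\leq r-1$ for every complex character $\eta$. By
Parseval's identity, the sum of the squares of the coefficients is
at most $(r-1)^2$. Thus $m(c_1)=0$, and $m(c_1,c_2)$ is a single
element of $\Delta$. Its two projections are given by additivity,
and show that
\[
m(c_1,c_2)=[\kappa(c_1-c_2),\kappa(c_1-c_2)].
\]
In the same way, the projections of $m=m(0,1,\lambda)$ omitting
the third, first and second factor are respectively
\[
[0,0]+[a,b],\qquad [b,b]+[0,a],\qquad [a,a]+[0,b].
\]
The first shows that $|\eta(m)|<2$ for some $\eta$. So the
coefficients of $m$ have sum $2$ and sum of squares less than $4$,
whence $m$ is a sum of two elements of $\Delta$. One of these is
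of the form $[0,0,e]$. As $b\neq0$, the second projection gives
$e=a$. As $a\neq0$, the third gives $e=b$. This contradicts
$a\neq b$.
\end{proof}

\section{Integration over valued fields}
In this section $K$ is a Henselian valued field with value group
$\Gamma\neq0$, maximal ideal $M$, and algebraically closed residue
field $k$ of characteristic $0$. We use the language of valued
fields. The construction below follows the pattern of motivic
integration \cite{CL}, \cite{HK}, with the class of $k^\times$ set
to zero as for the motivic Serre invariant \cite{LS}. We give it
in full because we need (E3) for arbitrary $\Gamma$.

Put $\RV=K^\times/(1+M)\cup\{0\}$, with projection $\rv:K\to\RV$.
For a finite nonempty $C\subset K$, put
$\rho_C(x)=(\rv(x-c))_{c\in C}$. The nonempty fibers of $\rho_C$
are the points of $C$ and the maximal open balls disjoint from
$C$. We use the following facts; see \cite{F} for (a) and
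\cite{CHR} for the others. Here $A\subset K$ is any set of
parameters.
\begin{itemize}
\item[(a)] Definable subsets of $\RV^m$ are definable in the
structure formed by the exact sequence
$k^\times\to\RV\setminus\{0\}\to\Gamma$, the field $k$ and the
order of $\Gamma$. Definable subsets of $k^m$ are constructible.
\item[(b)] If $W\subset K\times\RV^m$ is $A$-definable, there is a
finite $A$-definable $C$ such that $W_x$ depends only on
$\rho_C(x)$.
\item[(c)] A finite $A$-definable subset of $K$ has an
$A$-definable injection into some $\RV^m$.
\item[(d)] If $g:K\to K$ is definable, there is a finite $C$ such
that, on each fiber of $\rho_C$, either $g$ is constant, or $g$ is
a bijection onto an open ball and $\rv\big((g(x)-g(x'))/(x-x')\big)$
is constant for $x\neq x'$.
\end{itemize}
Call a function \emph{simple} if it takes finitely many values,
all in $\Q$, and has definable level sets.

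\begin{proposition}\label{prop:integral}
There is a linear form $\int$ on the simple functions on $K$ which
is integral on integer-valued functions and gives each point mass
$1$. If $\varphi(x,y)$ is simple on $K^n\times K$, then
$\int\varphi(x,y)\,dy$ is simple on $K^n$. Iterated integrals do
not depend on the order of the variables.
\end{proposition}
\begin{proof}
All integrals will be definable over the same parameters as the
integrand, so we may suppose that $K$ is $\aleph_1$-saturated.

We first integrate a simple function $\psi$ over $\RV^m$. The
fiber of $\RV^m$ over $\gamma\in(\Gamma\cup\{\infty\})^m$ is a
torsor under a power of $k^\times$. Let $I_\gamma$ be the integral
of $\psi$ over this fiber against the usual Euler characteristic
of constructible sets. By (a) and compactness, $I_\gamma$ depends
definably on $\gamma$. Let $\Gamma_0$ be the relative divisible
hull in $\Gamma$ of the group generated by the valuations of the
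finitely many nonzero parameters which define $\psi$ as in (a).
For each homomorphism $h:\Gamma/\Gamma_0\to k^\times$, the map
$\xi\mapsto h(v(\xi))\xi$ is an automorphism of the structure in
(a) which preserves $\psi$. If a finite coordinate of $\gamma$ is
outside $\Gamma_0$, then, as $k^\times$ is divisible, these maps
act on the fiber through a torus of positive dimension. This
action is free, so $I_\gamma=0$. The definable set of $\gamma$ with
$I_\gamma\neq0$ is thus countable, hence finite. Put
\[
\int\psi=\sum_\gamma I_\gamma .
\]
By compactness, the number of terms is bounded in families, and
integrals with parameters are simple. Since $\Gamma_0$ depends
only on the valuations of the parameters, the same argument shows
that an iterated integral involves only finitely many fibers.
Fubini's theorem over $\RV$ therefore follows from Fubini's theorem
over $k$.

Next let $\varphi$ be simple on $K$. By (b),
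$\varphi=\psi\circ\rho_C$ for some $C$ and a simple $\psi$ which
vanishes off $\rho_C(K)$. Put $\int\varphi=\int\psi$. If we add a
point $c$ to $C$, all fibers of $\rho_{C\cup\{c\}}(K)\to\rho_C(K)$
are points, except for one of the form
$\{\xi\in\RV\mid v(\xi)>\gamma\}$. This set contains $0$ and has
mass $1$. So $\int\varphi$ does not depend on $C$. Points and open
balls have mass $1$, and integrals with parameters are simple by
compactness. By (b), integration over $K$ commutes with
integration over $\RV^m$.

It remains to exchange two variables $x,y$ in $K$. Let $\varphi$
be simple on $K^2$. By (b), (c) and compactness, there is a
definable family of finite sets $C_x$ such that $\varphi(x,y)$
depends only on $x$ and $\rho_{C_x}(y)$, and there are definable
bijections $\zeta\mapsto g(x,\zeta)$ from sets $E_x\subset\RV^m$
onto $C_x$. Each nonempty fiber $D$ of $\rho_{C_x}$ equals
$\{y\mid\rv(y-g(x,\zeta))=\xi\}$ for a finite number $N>0$ of pairs
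$(\zeta,\xi)\in E_x\times\RV$. For these pairs let
$w(x,\zeta,\xi)$ be the value of $\varphi(x,\cdot)/N$ on $D$.
Extend $w$ and $g$ by zero. Then
\[
\varphi(x,y)=\int w(x,\zeta,\xi)\,
\mathbf 1_{\rv(y-g(x,\zeta))=\xi}\;d\zeta\,d\xi .
\]
It thus suffices to treat the integrand for fixed $\zeta$ and
$\xi$. Choose $C$ for $w$ and $g$ by (b) and (d), and integrate in
the same way over the values of $\rho_C(x)$. We are reduced to the
characteristic function of
\[
X=\{(x,y)\mid x\in B,\ \rv(y-g(x))=\xi\},
\]
where $B$ is a point or an open ball on which $g$ is as in (d).

If $g$ is constant on $B$, then $X$ is a product of points or open
balls. Otherwise $g(B)=\{y\mid v(y-y_0)>\gamma\}$ for some $y_0$
and $\gamma$; let $\alpha$ be the constant in (d). If
$v(\xi)\leq\gamma$, then $X$ is again a product of open balls. If
$v(\xi)>\gamma$, then
\[
X=\{(x,y)\mid y\in g(B),\ \rv(g^{-1}(y)-x)=\xi/\alpha\}.
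\]
In each case both iterated integrals are equal to $1$.
\end{proof}

\section{Fields of loops}
\begin{definition}
A \emph{loop field} is a countable subfield of the ring
$C^\infty(S^1,\C)$ which contains the constants $\bar\Q$.
\end{definition}

An example is $\bar\Q(t)$ with $t(\theta)=\pi e^{i\theta}$, since
all values of $t$ are transcendental. Let $F$ be a loop field.
Varieties are reduced, separated and of finite type. An
$F$-variety $V$ has a model over $S=\mathrm{Spec}\,B$ for some
finitely generated $\bar\Q$-subalgebra $B\subset F$. The inclusion
of $B$ defines a loop in $S(\C)$ which meets no proper closed
$\bar\Q$-subvariety. Pulling back the complex points of the model,
we obtain a space $V^\tp\to S^1$. Each point of $V(F)$ gives a
section.

A morphism of complex varieties is a topological fiber bundle over
a dense Zariski open subset of its target (\cite{V}, Cor.~5.1).
For a morphism over $\bar\Q$ this subset can be chosen over
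$\bar\Q$, because the Whitney stratifications used in the proof
can, by Tarski's transfer principle. Hence $V^\tp\to S^1$ is a
fiber bundle. Likewise, for a morphism $Y\to V$, the map
$Y^\tp\to V^\tp$ is a fiber bundle over $U^\tp$ for some dense
open $U\subset V$. Let $\Lambda(V)\in\Z$ be the alternating trace
of the monodromy on the compactly supported rational cohomology of
a fiber of $V^\tp$. It is additive for decompositions into an open
and a closed part, and multiplicative on products.

\begin{lemma}\label{lem:loop}
There is a loop field $K$ containing $t$ such that, for each
smooth affine $K$-variety $V$, each section of $V^\tp$ is
homotopic through sections to a point of $V(K)$. Such a field is
pseudofinite.
\end{lemma}
\begin{proof}
Let $F$ be a loop field, $V$ a smooth affine $F$-variety and $s$ a
section of $V^\tp$. Passing to a component, we may suppose that
$V$ is irreducible. It has countably many proper closed
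$F$-subvarieties $Z$, and each $Z^\tp$ is a finite union of
submanifolds of $V^\tp$ of real codimension at least $2$. By
transversality and Baire's theorem, $s$ is homotopic to a smooth
section which avoids them all. Evaluation along this section
embeds $F(V)$ into $C^\infty(S^1,\C)$ over $F$. So $s$ is homotopic
to a point over a larger loop field. Over each loop field there
are countably many varieties and homotopy classes to consider. We
obtain $K$ as the union of a countable chain starting at
$\bar\Q(t)$.

If $V$ is smooth, affine and geometrically irreducible over $K$,
the fibers of $V^\tp$ are connected. So there is a section, and
hence a $K$-point. Thus $K$ is pseudo-algebraically closed. If
$L/K$ is finite Galois, then $(\mathrm{Spec}\,L)^\tp$ is a
$\Gal(L/K)$-torsor over $S^1$, with monodromy $g$ say. Its quotient
by $\langle g\rangle$ has a section, so the fixed field of $g$ is
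$K$, and $L/K$ is cyclic. Finally, $T^n-t$ defines a connected
covering of $S^1$, so it is irreducible for every $n$. Therefore
$G_K\cong\widehat\Z$, and $K$ is pseudofinite by \cite{A}.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $K$ be as in lemma \ref{lem:loop} and let $Y_1,\dots,Y_r\to V$
be morphisms of $K$-varieties. There are finitely many points
$x_i\in V(K)$ and integers $n_i$ such that
\[
\Lambda(Y_j)=\sum_i n_i\,\Lambda\big((Y_j)_{x_i}\big)
\qquad\mbox{for }j=1,\dots,r.
\]
\end{lemma}
\begin{proof}
By additivity and Noetherian induction, we may suppose that $V$ is
smooth and affine of pure dimension $d$, and that each
$Y_j^\tp\to V^\tp$ is a fiber bundle. The compactly supported
cohomology groups of the fibers form local systems on $V^\tp$. The
space $V^\tp$ is the mapping torus of an orientation preserving
homeomorphism of its fiber $N$, and $N$ has the homotopy type of a
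finite complex.

For a local system $\mathcal F$ on $V^\tp$, Poincar\'e duality
identifies $H^e_c(N,\mathcal F)$ with $H_{2d-e}(N,\mathcal F)$. We
compute the alternating trace of the monodromy on these groups
with cellular chains and a cellular approximation. The result is
\[
\sum_i n_i\,\mathrm{Tr}(\gamma_i\mid\mathcal F),
\]
where the integers $n_i$ and the loops $\gamma_i$ in $V^\tp$ do not
depend on $\mathcal F$, and each $\gamma_i$ has degree one over
$S^1$. This is the Reidemeister trace, see \cite{H}. By homotopy
lifting, $\gamma_i$ is freely homotopic to a section, and hence to
a point $x_i\in V(K)$. The formula now follows from the Leray
spectral sequence.
\end{proof}

\section{The proofs of theorems 1, 2, and 3}
\begin{proof}[Proof of theorem \ref{thm:main}]
We may suppose that $K$ is infinite. By proposition
\ref{prop:abelian}, it only remains to show that (ii), (iii) or
(iv) holds. If $K$ is formally real, a real closure is Galois over
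$K$, because $G_K$ is abelian. It has no nontrivial
$K$-automorphism, so (ii) holds. Suppose from now on that $K$ is
not formally real.

Take a Henselian valuation $w$ on $K$ as in (V1). Let $v$ be its
finest coarsening of residue characteristic $0$, with residue
field $k$. Then $v$ is Henselian and $k$ is not formally real, so
$G_k$ is abelian and torsion-free. If $k$ is algebraically closed,
(iii) holds. Suppose that it is not. We show that
$G_k\cong\widehat\Z$.

We first prove that $v=w$. Otherwise $w$ has residue
characteristic $p>0$. To reach a contradiction we may replace $K$
by $K(\sqrt{-1})$, since $k(\sqrt{-1})$ is not algebraically
closed. Then $K$ contains all roots of unity. Choose $\ell$ such
that $k$ has a cyclic extension of degree $\ell$, and let $u$ be
the valuation of (V4). If $u$ were equal to or coarser than $v$,
its residue field would have a cyclic extension of degree $\ell$,
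and also the nontrivial Henselian valuation induced by $w$. So $u$
is strictly finer than $v$. As it is comparable with $w$, its
residue characteristic is $p$. Its maximal ideal $M$ is a
definable torsion-free group, so $\chi(M)=\pm1$ by lemma
\ref{lem:torsion}. The multiplicative group $1+M$ has the same
Euler characteristic, but it contains the $p$-th roots of unity.
This contradicts lemma \ref{lem:torsion}.

Thus $k$ has no nontrivial Henselian valuation. By (V2),
$G_k\cong\prod_{\ell\in S}\Z_\ell$ for a nonempty set $S$ of
primes. Fix $\ell\in S$ and suppose that some prime $r$ is not in
$S$. By Hensel's lemma we can lift $k$ to a subfield of $K$, and
then $K/k$ is regular.

Let $A$ be a nonzero abelian variety over a finite extension of
$k$. The Galois action on its $r$-adic Tate module has finite
image, since the general linear group over $\Z_r$ has an open
pro-$r$ subgroup. So $A(k')$ has infinite torsion for some finite
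extension $k'$ of $k$. By lemma \ref{lem:torsion}, the definable
group $A(k'K)$ has Euler characteristic $0$, and hence has infinite
$\ell$-primary torsion. This torsion lies in $A(k')$, because $k'$
is algebraically closed in $k'K$. Therefore an open subgroup of
$G_k$ fixes a nonzero vector of the $\ell$-adic Tate module of $A$.

Let $F$ be the fixed field of the $\ell$-Sylow subgroup of
$G_{k(\sqrt{-1})}$. It contains all roots of unity, since
$K(\sqrt{-1})$ does. Every abelian variety over $F$ is defined
over a finite extension of $k$, so proposition \ref{prop:hensel}
gives a nontrivial Henselian valuation on $F$. As $F/k$ is normal,
(V1) gives one on $k$, a contradiction. So $S$ contains all
primes, and (iv) holds.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:converse}]
Finite fields, real closed fields and algebraically closed fields
of characteristic $0$ are the classical examples. In the remaining
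case of (iii), let $\chi(X)$ be the iterated integral of
$\mathbf 1_X$ given by proposition \ref{prop:integral}. It is an
integer, and (E1) and (E2) are clear. For (E3), we integrate the
characteristic function of the graph of $f$ in both orders. One
order gives $\chi(X)$ and the other gives $c\chi(Y)$.

By theorem \ref{thm:main}, the absolute Galois group of a field
with an Euler characteristic is abelian. If it has torsion, the
field is formally real, and hence real closed as we saw above.
Conversely, $\R$ realizes $\Z/2\Z$. A torsion-free abelian
profinite group has the form $\prod_\ell\Z_\ell^{I_\ell}$. It is the
absolute Galois group of the Hahn field $\C((\Gamma))$, where
$\Gamma=\bigoplus_\ell\Z_{(\ell)}^{(I_\ell)}$ has any group
ordering, and this field is of type (iii).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:psf}]
Let $K$ be as in lemma \ref{lem:loop}. For a morphism $Y\to\A^n$
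of $K$-varieties, put $\varphi_Y(x)=\Lambda(Y_x)$ for $x\in K^n$.
Let $\mathcal T_n$ be the $\Q$-span of these functions. It is a
ring, by means of fiber products. Put
\[
\int\sum_jc_j\varphi_{Y_j}=\sum_jc_j\Lambda(Y_j).
\]
By lemma \ref{lem:cycle}, the right-hand side is an integer
combination of values of the integrand. So the integral is well
defined, and is an integer on integer-valued functions. For
$Y\to\A^n\times\A^m$ we have $\int\varphi_Y(x,y)\,dy=\Lambda(Y_x)$.
Hence Fubini's theorem holds, in either order.

Every definable subset of $K^n$ is a Boolean combination of sets
$\{x\mid\exists T\ f(x,T)=0\}$, with $f$ a polynomial \cite{Ki}.
Outside the closed set where $f(x,T)$ vanishes identically in $T$,
this equation defines a morphism $Y\to\A^n$ with finite fibers. By
lemma \ref{lem:loop}, $\varphi_Y(x)$ is the number of points of
$Y_x(K)$. This number is bounded, so the characteristic function
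of $\varphi_Y\neq0$ is a polynomial in $\varphi_Y$. Thus
$\mathbf 1_X\in\mathcal T_n$ for every definable $X\subset K^n$. As
in the previous proof, $\chi(X)=\int\mathbf 1_X$ is an Euler
characteristic.

Now let $N=2\cdot3^j$ with $j\geq1$. Let a generator of $G_K$ act
on $(\Z/N\Z)^2$ by a matrix which is the identity modulo $3^j$ and
has order $3$ modulo $2$. Its determinant is $1$. The corresponding
twist of the geometrically irreducible fine modular curve $Y(N)$
has a $K$-point. So there is an elliptic curve over $K$ with a
rational point of order $3^j$ and none of order $2$. Over an
$\aleph_1$-saturated elementary extension $K^*$ of $K$, one curve
$E$ has this property for all $j$. The group $E(K^*)$ has infinite
torsion and no element of order $2$. By lemma \ref{lem:torsion},
$K^*$ has no Euler characteristic.
\end{proof}

\end{document}
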